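\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbD}{{\mathbb{D}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\calC}{{\mathcal{C}}}
\newcommand{\calH}{{\mathcal{H}}}
\newcommand{\calL}{{\mathcal{L}}}
\newcommand{\calM}{{\mathcal{M}}}
\newcommand{\bdone}{{\boldsymbol{1}}}
\newcommand{\ol}{\overline}
\newcommand{\ac}{\text{\rm{ac}}}
\newcommand{\fre}{\mathfrak{e}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\jap}[1]{\langle #1 \rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\slim}{s-lim}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

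\begin{document}
\title[Reflection and the Probability Current]{Spectral and Dynamical Reflection via the Probability Current}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Breuer, Ryckman, and Simon that a whole-line Jacobi matrix, Schr\"odinger operator, or CMV matrix is spectrally reflectionless exactly when it is dynamically reflectionless, together with their formula for the reflection probability. The proof integrates the current through one point over all time, using Plancherel's theorem, and then squares a traceless $2\times2$ matrix. It needs no expansion in Weyl solutions, no scattering matrix, and no abelian limit.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

This paper gives a new proof of the theorem of Breuer--Ryckman--Simon \cite{BRS} that two meanings of the word ``reflectionless'' agree. We explain it first for Jacobi matrices on $\ell^2(\bbZ)$,
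\begin{equation}\label{1.1}
(Ju)_n=a_{n-1}u_{n-1}+b_nu_n+a_nu_{n+1},
\end{equation}
where $a_n>0$ and $b_n\in\bbR$ are bounded. We write $P_\fre$ for the spectral projection of a Borel set $\fre$, and $P_\ac$ for the projection onto the absolutely continuous subspace $\calH_\ac$. The essential support of the a.c.\ spectrum is $\Sigma_\ac$. Thus $P_\fre P_\ac=0$ if and only if $\abs{\fre\cap\Sigma_\ac}=0$, where $\abs{\,\cdot\,}$ is Lebesgue measure.

The first meaning is spectral. Setting $a_n=0$ splits $J$ into an operator $J_n^-$ on the sites $\leq n$ and an operator $J_n^+$ on the sites $\geq n+1$. The Herglotz functions
\[
m_n^-(z)=\jap{\delta_n,(J_n^--z)^{-1}\delta_n},\qquad
m_n^+(z)=\jap{\delta_{n+1},(J_n^+-z)^{-1}\delta_{n+1}}
\]
have finite, nonzero boundary values a.e. One says that $J$ is \emph{spectrally reflectionless} on $\fre$ if
\begin{equation}\label{spec}
a_n^2\,m_n^+(\lambda+i0)\,\ol{m_n^-(\lambda+i0)}=1
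\quad\text{for all $n$ and a.e.\ $\lambda\in\fre$}.
\end{equation}

The second meaning is dynamical. Let $\chi_n^+$ and $\chi_n^-$ be the indicator functions of $[n,\infty)$ and $(-\infty,n]$, and put
\begin{equation}\label{proj}
P_\ell^\pm=\slim_{t\to\mp\infty}e^{itJ}\chi_n^-e^{-itJ}P_\ac,\qquad
P_r^\pm=\slim_{t\to\mp\infty}e^{itJ}\chi_n^+e^{-itJ}P_\ac.
\end{equation}
As in \cite{BRS}, the superscript $+$ refers to the past. Let $\calH_\ell^\pm$ consist of those $\varphi\in\calH_\ac$ for which $\chi_n^+e^{-itJ}\varphi\to0$ as $t\to\mp\infty$, for every $n$. Define $\calH_r^\pm$ in the same way with $\chi_n^-$. The following classical fact underlies the definition.

\begin{theorem}[Davies--Simon \cite{DaSi}]\label{T1.1}
The limits \eqref{proj} exist, do not depend on $n$, and commute with $J$. They are the orthogonal projections onto $\calH_\ell^\pm$ and $\calH_r^\pm$, and $P_\ell^\pm+P_r^\pm=P_\ac$.
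\end{theorem}

One says that $J$ is \emph{dynamically reflectionless} on $\fre$ if
\begin{equation}\label{dyn1}
\abs{\fre\setminus\Sigma_\ac}=0
\end{equation}
and
\begin{equation}\label{dyn2}
P_\fre[\calH_\ell^+]=P_\fre[\calH_r^-].
\end{equation}

\begin{theorem}[Breuer--Ryckman--Simon \cite{BRS}]\label{T1.2}
Let $\fre\subset\bbR$ be a Borel set. Then $J$ is dynamically reflectionless on $\fre$ if and only if it is spectrally reflectionless on $\fre$.
\end{theorem}

\begin{remark}
We have stated the definition as it is quoted in \cite{JLP,LPPZ}. The arXiv text of \cite{BRS} has $P_\fre P_\ac=P_\fre$ in place of \eqref{dyn1}, and this cannot be taken literally. The free matrix would be dynamically reflectionless on $[3,4]$, where \eqref{spec} fails. Also, adding an eigenvalue to $\fre$ would destroy the dynamical property without affecting \eqref{spec}. The two versions agree on subsets of $\Sigma_\ac$ that carry no singular spectrum.
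\end{remark}

Combined with Kotani theory \cite{Ko,Si83}, Theorem~\ref{T1.2} is how \cite{BRS} proved the conjecture of Deift--Simon \cite{DeSi} on ergodic Jacobi matrices. We obtain the theorem from a quantitative statement. With $m_n^\pm$ evaluated at $\lambda+i0$, the \emph{spectral reflection probability} is
\begin{equation}\label{R}
R_n(\lambda)=\biggl|\frac{1-a_n^2m_n^+\ol{m_n^-}}{1-a_n^2m_n^+m_n^-}\biggr|^2
=1-\frac{4a_n^2\Ima m_n^+\Ima m_n^-}{\abs{1-a_n^2m_n^+m_n^-}^2}.
\end{equation}
We will see that the denominator is nonzero a.e.

\begin{theorem}\label{T1.3}
For each $n$, we have $R_n=1$ a.e.\ off $\Sigma_\ac$, and
\begin{equation}\label{key}
(P_\ell^+-P_r^-)^2=R_n(J)P_\ac.
\end{equation}
\end{theorem}

Multiplying \eqref{key} on both sides by $P_\ell^+$ gives
\begin{equation}\label{prob}
P_\ell^+P_\ell^-P_\ell^+=R_n(J)P_\ell^+.
\end{equation}
This is the equality of the dynamical and spectral reflection probabilities \cite[Thm.~1.5]{BRS}.

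\begin{proof}[Proof of Theorem~\ref{T1.2}, given Theorem~\ref{T1.3}]
Fix any $n$. Condition \eqref{dyn2} says that the selfadjoint operator $P_\fre(P_\ell^+-P_r^-)$ is zero. Its square is $R_n(J)P_\fre P_\ac$, so \eqref{dyn2} holds if and only if $R_n=0$ a.e.\ on $\fre\cap\Sigma_\ac$. Since $R_n=1$ a.e.\ off $\Sigma_\ac$, conditions \eqref{dyn1} and \eqref{dyn2} together say that $R_n=0$ a.e.\ on $\fre$. As $n$ was arbitrary, this is \eqref{spec}.
\end{proof}

We know of two earlier proofs. The original one \cite{BRS} builds an eigenfunction expansion from boundary values of the Weyl solutions. It then identifies each projection in \eqref{proj} by an abelian limit and Egoroff's theorem. Jak\v{s}i\'c--Landon--Panati \cite{JLP} gave a shorter proof by expressing the projections through the wave operators for $J$ and a decoupled matrix. That proof rests on the formula for the scattering matrix, which is either taken from stationary scattering theory or derived by two abelian limits. It was carried over to CMV matrices in \cite{CLP} and to semibounded Schr\"odinger operators in \cite{LPPZ}.

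The identity \eqref{key} could be read off from either proof. Our point is that it can be reached directly, without finding any of the four projections. A single projection is an integral of the current over a half-line in time, and such integrals are what call for abelian limits. The difference $P_r^--P_r^+$ is the integral over the whole line, which Plancherel's theorem evaluates at once. The answer is a traceless $2\times2$ matrix function, so its square is a scalar, and a determinant shows that the scalar is $1-R_n$.

The ingredients have a history. The use of Plancherel's theorem on vectors of bounded spectral density is basic to Kato--Rosenblum theory \cite[Sect.~XI.3]{RS3}. Currents and asymptotic projections appear together in work on the Landauer--B\"uttiker formula, such as \cite{BP}. The trace of \eqref{square} below is a form of the current--current formula for transmission known to physicists \cite{FL,MST}. The identity \eqref{pair} for two projections is classical; see \cite{ASS}.

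Section~\ref{s2} contains the proof of Theorem~\ref{T1.3}. It also includes a proof of Theorem~\ref{T1.1}, so that the Jacobi case relies on no result of scattering theory. Sections~\ref{s3} and \ref{s4} apply the same argument to Schr\"odinger operators and CMV matrices.

\section{The Jacobi Case}\label{s2}

After a translation we may take $n=0$. Write $a=a_0$, $m^\pm=m_0^\pm$, $R=R_0$, $\chi=\chi_1^+$, and $\varphi^t=e^{-itJ}\varphi$. Inner products are linear in the second entry.

We first fix notation for the spectral theorem. Define $B\colon\ell^2(\bbZ)\to\bbC^2$ and two $2\times2$ matrix functions by
\begin{equation}\label{BGS}
B\varphi=\binom{\varphi_0}{\varphi_1},\qquad
G(z)=B(J-z)^{-1}B^*,\qquad
S(\lambda)=\frac1\pi\Ima G(\lambda+i0),
\end{equation}
where $\Ima G=(G-G^*)/2i$. Then $S\geq0$ is the density of the a.c.\ part of the matrix measure $\fre\mapsto BP_\fre B^*$. It is real and symmetric because $J$ is. By \eqref{1.1}, the pair $\delta_0,\delta_1$ is cyclic, so $\Sigma_\ac=\{S\neq0\}$.

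Call a Borel function $g=(g_0,g_1)\colon\bbR\to\bbC^2$ \emph{admissible} if it is bounded and vanishes outside a bounded set on which $S$ is bounded. For such $g$, put
\[
Ug=P_\ac\bigl(g_0(J)\delta_0+g_1(J)\delta_1\bigr).
\]
These vectors are dense in $\calH_\ac$, by cyclicity and because the sets $\{\abs{\lambda}+\norm{S(\lambda)}\leq k\}$ exhaust $\bbR$ up to a null set. We have $p(J)Ug=U(pg)$ for bounded scalar functions $p$, and
\begin{equation}\label{rep}
\jap{Uh,Ug}=\int\jap{h,Sg}\,d\lambda,\qquad
B(Ug)^t=\int e^{-it\lambda}Sg\,d\lambda.
\end{equation}

The only dynamical input is the continuity equation. From \eqref{1.1},
\begin{equation}\label{Gamma}
i[J,\chi]=B^*\Gamma B,\qquad
\Gamma=a\begin{pmatrix}0&i\\-i&0\end{pmatrix},
\end{equation}
and therefore
\begin{equation}\label{cont}
\frac{d}{dt}\jap{\psi^t,\chi\varphi^t}=\jap{B\psi^t,\Gamma B\varphi^t}.
\end{equation}

\begin{theorem}\label{T2.1}
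For admissible $g$,
\begin{equation}\label{flux}
(P_r^--P_r^+)Ug=U(2\pi\Gamma Sg).
\end{equation}
\end{theorem}

\begin{proof}
Note that $2\pi\Gamma Sg$ is again admissible. Let $h$ be admissible, take $\varphi=Ug$ and $\psi=Uh$, and integrate \eqref{cont} over $\bbR$. By \eqref{rep}, $B\varphi^t$ and $B\psi^t$ are the Fourier transforms of $Sg$ and $Sh$, which are bounded with bounded support. So Plancherel's theorem gives
\begin{align*}
\jap{Uh,(P_r^--P_r^+)Ug}
&=\int_{-\infty}^\infty\jap{B\psi^t,\Gamma B\varphi^t}\,dt\\
&=2\pi\int\jap{Sh,\Gamma Sg}\,d\lambda
=\jap{Uh,U(2\pi\Gamma Sg)}.
\end{align*}
Both sides of \eqref{flux} lie in $\calH_\ac$, where the vectors $Uh$ are dense.
\end{proof}

\begin{theorem}\label{T2.2}
For a.e.\ $\lambda\in\bbR$,
\begin{equation}\label{square}
(2\pi\Gamma S)^2=(1-R)\bdone.
\end{equation}
\end{theorem}

\begin{proof}
Since $\Gamma$ is antisymmetric and $S$ is symmetric, $\tr(\Gamma S)=0$. By the Cayley--Hamilton theorem,
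\begin{equation}\label{CH}
(2\pi\Gamma S)^2=-\det(2\pi\Gamma S)\bdone=4a^2\det(\Ima G)\bdone.
\end{equation}
To find the determinant, write $J=(J_0^-\oplus J_0^+)+B^*KB$ with $K=\bigl(\begin{smallmatrix}0&a\\a&0\end{smallmatrix}\bigr)$. Let $N=\diag(m^-,m^+)$ and $X=\bdone+NK$. The resolvent identity reads $XG=N$. In particular, $\det X=1-a^2m^+m^-$ has nonzero boundary values a.e., since $\det N$ does. Moreover, $XGX^*=N+NKN^*$, and the last term is selfadjoint. Hence
\begin{equation}\label{XGX}
X(\Ima G)X^*=\diag(\Ima m^-,\Ima m^+).
\end{equation}
Taking determinants,
\[
\det(\Ima G)=\frac{\Ima m^+\Ima m^-}{\abs{1-a^2m^+m^-}^2}.
\]
Now compare \eqref{CH} with \eqref{R}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.3}]
Off $\Sigma_\ac$ we have $S=0$, so $R=1$ a.e.\ there by \eqref{square}. Applying \eqref{flux} twice and using \eqref{square},
\[
(P_r^--P_r^+)^2=(1-R(J))P_\ac.
\]
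Any two projections satisfy
\begin{equation}\label{pair}
(P-Q)^2+(1-P-Q)^2=1.
\end{equation}
On $\calH_\ac$, take $P=P_r^-$ and $Q=P_r^+$. Then $1-P-Q=P_\ell^+-P_r^-$, which gives \eqref{key}.
\end{proof}

This completes the proof of Theorem~\ref{T1.2}. The earlier proofs also start from Theorem~\ref{T1.1}, which they take from \cite{DaSi} or from trace class scattering theory. For completeness, we derive it from \eqref{rep} and \eqref{Gamma}. The argument is Pearson's \cite{Pe}, specialized to a commutator of rank two.

\begin{proof}[Proof of Theorem~\ref{T1.1}]
Let $\varphi=Ug$ and $C=2\pi\sup_\lambda\jap{g,Sg}$. Then
\begin{equation}\label{smooth}
\int_{-\infty}^\infty\abs{\jap{\eta,\varphi^t}}^2\,dt\leq C\norm{\eta}^2
\quad\text{for all }\eta\in\ell^2(\bbZ).
\end{equation}
For $\eta=Uh$, this follows from Plancherel's theorem and $\abs{\jap{h,Sg}}^2\leq\jap{h,Sh}\jap{g,Sg}$. For general $\eta$, approximate $P_\ac\eta$ and use Fatou's lemma.

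Put $\chi(t)=e^{itJ}\chi e^{-itJ}$. Fix $\tau\geq0$ and let $A=\chi(\tau)-\chi$, so $\norm{A}\leq1$. By \eqref{Gamma}, $A$ is an integral of rank two operators, hence compact. Since $\varphi^t\to0$ weakly by the Riemann--Lebesgue lemma, $A\varphi^t\to0$ as $t\to\pm\infty$. Also by \eqref{Gamma},
\begin{equation}\label{deriv}
\begin{split}
\frac{d}{dt}\norm{A\varphi^t}^2
&=2\Real\jap{A\varphi^t,i[J,A]\varphi^t}\\
&=2\Real\bigl[\jap{Be^{-i\tau J}A\varphi^t,\Gamma B\varphi^{t+\tau}}
-\jap{BA\varphi^t,\Gamma B\varphi^t}\bigr].
\end{split}
\end{equation}
Each component of $Be^{-i\tau J}A\varphi^t$ and of $BA\varphi^t$ has the form $\jap{\eta,\varphi^t}$, with $\eta$ independent of $t$ and $\norm{\eta}\leq1$. Integrating over $[s,\infty)$ and using \eqref{smooth} and the Schwarz inequality,
\[
\norm{(\chi(s+\tau)-\chi(s))\varphi}^2=\norm{A\varphi^s}^2
\leq4a\sqrt{2C}\,\biggl(\int_s^\infty\norm{B\varphi^t}^2\,dt\biggr)^{1/2}.
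\]
The right side is independent of $\tau$ and tends to $0$ as $s\to\infty$. Integrating over $(-\infty,s]$ gives the same bound with $\int_{-\infty}^{s+\tau}$. So $\chi(t)\varphi$ is Cauchy in both time directions, and by density $\chi(t)P_\ac$ has strong limits.

Let $P$ be either limit. Shifting $t$ shows that $P$ commutes with $e^{isJ}$, so $P$ preserves $\calH_\ac$. For $\varphi\in\calH_\ac$, passing to the limit in $\norm{\chi(t)\varphi}^2=\jap{\varphi,\chi(t)\varphi}$ gives $P^*P=P$. Thus $P$ is an orthogonal projection. For such $\varphi$, $P\varphi=0$ means $\chi\varphi^t\to0$, and $P\varphi=\varphi$ means $(1-\chi)\varphi^t\to0$. Finally, moving the cut changes $\chi$ by a finite rank operator, which has no effect because $\varphi^t\to0$ weakly.
\end{proof}

\section{The Schr\"odinger Case}\label{s3}

Let $H=-d^2/dx^2+V$ on $L^2(\bbR)$, where $V$ is real, locally integrable, and limit point at $\pm\infty$. We do not assume that $H$ is bounded below. For $\Ima z>0$, let $u_\pm(\,\cdot\,,z)$ solve $-u''+Vu=zu$, be $L^2$ near $\pm\infty$, and equal $1$ at $x=0$. The Weyl functions, with the signs that make both Herglotz, are $m^\pm(x,z)=\pm u_\pm'(x,z)/u_\pm(x,z)$. The operator $H$ is \emph{spectrally reflectionless} on $\fre$ if, for a.e.\ $\lambda\in\fre$ and all $x$,
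\begin{equation}\label{specS}
m^+(x,\lambda+i0)=-\ol{m^-(x,\lambda+i0)}.
\end{equation}
The dynamical definitions are those of Section~\ref{s1}, with $H$ for $J$ and with real cut points. Write $m^\pm=m^\pm(0,\,\cdot\,)$. The Herglotz function $m^++m^-$ has nonzero boundary values a.e., so at $\lambda+i0$ we may set
\begin{equation}\label{RS}
R(\lambda)=\biggl|\frac{m^++\ol{m^-}}{m^++m^-}\biggr|^2
=1-\frac{4\Ima m^+\Ima m^-}{\abs{m^++m^-}^2}.
\end{equation}

\begin{theorem}\label{T3.1}
For $H$, the spectral and dynamical notions of being reflectionless on a Borel set coincide.
\end{theorem}

\begin{theorem}\label{T3.2}
We have $R=1$ a.e.\ off $\Sigma_\ac$, and $(P_\ell^+-P_r^-)^2=R(H)P_\ac$. In particular, $P_\ell^+P_\ell^-P_\ell^+=R(H)P_\ell^+$.
\end{theorem}

The proof of Theorem~\ref{T1.3} used only Theorem~\ref{T1.1} and the formulas \eqref{rep}, \eqref{cont}, and \eqref{square}. We check these in turn, with $\chi=\chi_0^+$ and $B\varphi=\binom{\varphi(0)}{\varphi'(0)}$.

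\smallskip
1. \emph{The projections.} Here we argue as in \cite{LPPZ}. Let $H_D$ be $H$ with a Dirichlet condition at $0$. It commutes with $\chi$, and its resolvent differs from that of $H$ by a rank one operator. The Kuroda--Birman theorem \cite[Thm.~XI.9]{RS3} says that if $(H_1-i)^{-1}-(H_2-i)^{-1}$ is trace class, then $e^{itH_1}e^{-itH_2}P_\ac(H_2)$ has strong limits as $t\to\pm\infty$, with range $\calH_\ac(H_1)$. Hence
\[
e^{itH}\chi e^{-itH}P_\ac=(e^{itH}e^{-itH_D})\,\chi\,(e^{itH_D}e^{-itH}P_\ac)
\]
has strong limits. The last paragraph of Section~\ref{s2} then applies. The cut point is immaterial because $(\chi_x^+-\chi)(H-i)^{-1}$ is compact.

\smallskip
2. \emph{Formula \eqref{rep}.} Let $c(x,\lambda)$ and $s(x,\lambda)$ solve $-u''+Vu=\lambda u$ with $Bc=\binom10$ and $Bs=\binom01$. Let $\Omega$ be the measure in the Herglotz representation of
\[
G=\frac{-1}{m^++m^-}
\begin{pmatrix}1&\frac12(m^+-m^-)\\[2pt] \frac12(m^+-m^-)&-m^+m^-\end{pmatrix}.
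\]
Its a.c.\ part has the real symmetric density $S=\pi^{-1}\Ima G(\lambda+i0)$. We use the spectral theorem for $H$ in its classical Weyl--Titchmarsh form \cite[Sect.~2]{GZ}. It says that the map $g\mapsto\int(c,s)\,d\Omega\,g$, defined first for $g$ of compact support, extends to a unitary from $L^2(\bbR,d\Omega)$ onto $L^2(\bbR)$ which carries multiplication by $\lambda$ to $H$. So $\Sigma_\ac=\{S\neq0\}$, and the functions
\[
(Ug)(x)=\int\bigl(c(x,\lambda),s(x,\lambda)\bigr)S(\lambda)g(\lambda)\,d\lambda,
\qquad g\text{ admissible},
\]
lie in the domain of $H$ and are dense in $\calH_\ac$. Unitarity gives the first formula in \eqref{rep}. Applying $B$ under the integral gives the second.

\smallskip
3. \emph{Formula \eqref{cont}.} For $\varphi,\psi$ in the domain of $H$, Green's formula gives
\[
i\int_0^\infty\bigl(\ol{H\psi}\,\varphi-\ol{\psi}\,H\varphi\bigr)\,dx
=i\bigl(\ol{\psi'(0)}\varphi(0)-\ol{\psi(0)}\varphi'(0)\bigr).
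\]
There is no term at $+\infty$, by the limit point hypothesis. Applied to $\varphi^t$ and $\psi^t$, this is \eqref{cont} with $\Gamma=\bigl(\begin{smallmatrix}0&-i\\i&0\end{smallmatrix}\bigr)$.

\smallskip
4. \emph{Formula \eqref{square}.} As before, \eqref{CH} holds, now with $a=1$. Taking $X=\bigl(\begin{smallmatrix}m^-&1\\m^+&-1\end{smallmatrix}\bigr)$, we find
\[
XGX^*=\frac12\begin{pmatrix}-1&m^-\\-1&-m^+\end{pmatrix}X^*
=\frac12\begin{pmatrix}m^--\ol{m^-}&-m^--\ol{m^+}\\-\ol{m^-}-m^+&m^+-\ol{m^+}\end{pmatrix}.
\]
So \eqref{XGX} holds. Since $\det X=-(m^++m^-)$, taking determinants and using \eqref{RS} gives \eqref{square}. This proves Theorem~\ref{T3.2}.

\smallskip
5. As in Section~\ref{s1}, it follows that $H$ is dynamically reflectionless on $\fre$ if and only if \eqref{specS} holds at $x=0$ for a.e.\ $\lambda\in\fre$. In that case, the solutions $u_+$ and $\ol{u_-}$ at $\lambda+i0$ have the same initial data, so they are equal. Also $2i\Ima m^+=m^++m^-\neq0$ a.e., so $u_+$ and $\ol{u_+}$ have nonzero Wronskian and $u_+$ has no zeros. Thus \eqref{specS} holds for all $x$, which proves Theorem~\ref{T3.1}.

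\section{The CMV Case}\label{s4}

Given $\alpha_j\in\bbD$, $j\in\bbZ$, let $\rho_j=(1-\abs{\alpha_j}^2)^{1/2}$ and
\[
\Theta_j=\begin{pmatrix}\bar\alpha_j&\rho_j\\\rho_j&-\alpha_j\end{pmatrix},\qquad
\calL=\bigoplus_{j\text{ even}}\Theta_j,\qquad
\calM=\bigoplus_{j\text{ odd}}\Theta_j,\qquad
\calC=\calL\calM,
\]
where $\Theta_j$ acts on the sites $j,j+1$. These are the conventions of \cite{BRZ,OPUC}. Those of \cite{BRS} differ by a shift of the sites and by $\alpha_j\mapsto-\bar\alpha_j$. The dynamical definitions are those of Section~\ref{s1}, with $\calC^t$, $t\in\bbZ$, in place of $e^{-itJ}$.

Let $f_+(z,n)$ be the Schur function with Schur parameters $\alpha_n,\alpha_{n+1},\dots$, and $f_-(z,n)$ the one with parameters $-\bar\alpha_{n-1},-\bar\alpha_{n-2},\dots$. We use the Schur function form of the spectral definition \cite{BRZ}: $\calC$ is \emph{spectrally reflectionless} on $\fre\subset\partial\bbD$ if
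\begin{equation}\label{specC}
zf_+(z,n)=\ol{f_-(z,n)}\quad\text{for all $n$ and a.e.\ $z\in\fre$}.
\end{equation}
It is enough to require this for $n=0$. Indeed, by the Schur algorithm, the bijection $w\mapsto(\bar zw-\alpha_n)/(1-\bar\alpha_n\bar zw)$ of $\ol{\bbD}$ takes each side of \eqref{specC} at $n$ to the same side at $n+1$.

Write $f_\pm=f_\pm(z,0)$. The bounded analytic function $1-zf_+f_-$ has nonzero boundary values a.e., so on $\partial\bbD$ we may set
\begin{equation}\label{RC}
R(z)=\biggl|\frac{zf_+-\ol{f_-}}{1-zf_+f_-}\biggr|^2
=1-\frac{(1-\abs{f_+}^2)(1-\abs{f_-}^2)}{\abs{1-zf_+f_-}^2}.
\end{equation}
In terms of $F_+=(1+zf_+)/(1-zf_+)$ and $F_-=(1+f_-)/(1-f_-)$, condition \eqref{specC} reads $F_+=\ol{F_-}$, and $R=\abs{F_+-\ol{F_-}}^2/\abs{F_++F_-}^2$.

\begin{theorem}\label{T4.1}
For $\calC$, the spectral and dynamical notions of being reflectionless on a Borel set coincide.
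\end{theorem}

\begin{theorem}\label{T4.2}
We have $R=1$ a.e.\ off $\Sigma_\ac$, and $(P_\ell^+-P_r^-)^2=R(\calC)P_\ac$. In particular, $P_\ell^+P_\ell^-P_\ell^+=R(\calC)P_\ell^+$.
\end{theorem}

The first theorem follows from the second as in Section~\ref{s1}. For the second, we again check the inputs of Section~\ref{s2}, now with
\[
\chi=\chi_0^+,\qquad
B\varphi=\binom{(\calM\varphi)_0}{\varphi_0},\qquad
\Gamma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\varphi^t=\calC^t\varphi.
\]

\smallskip
1. \emph{The spectral theorem.} Let $E_k$ be the span of $\delta_{-k},\dots,\delta_{k-1}$. Since every $\rho_j$ is nonzero, the range of $B^*$ is $E_1$, and $E_{k+1}$ equals $E_k+\calC E_k$ for $k$ odd and $E_k+\calC^*E_k$ for $k$ even. So the range of $B^*$ is cyclic. Put
\[
G(z)=B\,\frac{\calC+z}{\calC-z}\,B^*,\qquad
S(e^{i\theta})=\frac1{2\pi}\lim_{r\uparrow1}\Real G(re^{i\theta}),
\]
and $Ug=P_\ac\bigl(g_0(\calC)\calM^*\delta_0+g_1(\calC)\delta_0\bigr)$ for admissible $g$ on $\partial\bbD$. Then $\Sigma_\ac=\{S\neq0\}$, the vectors $Ug$ are dense in $\calH_\ac$, and \eqref{rep} holds with $d\theta$ and $e^{it\theta}$ in place of $d\lambda$ and $e^{-it\lambda}$.

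\smallskip
2. \emph{The current.} Since $\calL$ commutes with $\chi_0^+$ and $\calM$ commutes with $\chi_1^+$,
\[
\calC^*\chi\calC-\chi=\calM^*\chi\calM-\chi=B^*\Gamma B.
\]
(Flux operators of this kind are studied in \cite{ABJ}.) Thus \eqref{cont} holds with a forward difference in place of the derivative. The proofs of Theorems~\ref{T1.1} and \ref{T2.1} go through with sums over $t$ and Parseval's identity. The only other change is in \eqref{deriv}. With $A=\calC^{-\tau}\chi\calC^\tau-\chi$ and $A'=\calC^*A\calC$, we have
\begin{gather*}
\norm{A\varphi^{t+1}}^2-\norm{A\varphi^t}^2=\Real\jap{(A'+A)\varphi^t,(A'-A)\varphi^t},\\
A'-A=\calC^{-\tau}B^*\Gamma B\calC^\tau-B^*\Gamma B.
\end{gather*}
So in the last line of \eqref{deriv}, $A$ is replaced by the contraction $(A+A')/2$.

\smallskip
3. \emph{Half-line solutions.} Let $0<\abs{z}<1$ and $x,y\in\ell^2(\bbZ)$. The system $\calL y=zx$, $\calM x=y$ consists of one vector equation for each block $\Theta_j$. We need two standard facts:
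\begin{align}
&\text{if the equations with $j\geq0$ hold, then }y_0=zf_+x_0;\label{right}\\
&\text{if the equations with $j<0$ hold, then }x_0=f_-y_0.\label{left}
\end{align}
To see \eqref{right}, let $\calC_+=(\Theta_0\oplus\Theta_2\oplus\cdots)(1\oplus\Theta_1\oplus\cdots)$ be the half-line CMV matrix. By Geronimus' theorem and the CMV representation \cite[Chaps.~3 and 4]{OPUC}, $\jap{\delta_0,(\calC_++z)(\calC_+-z)^{-1}\delta_0}=F_+$. On the sites $\geq0$, the equations give $(\calC_+-z)x=(x_0-y_0)\calC_+\delta_0$. Hence
\[
x_0=(x_0-y_0)\,\frac{1+F_+}2=\frac{x_0-y_0}{1-zf_+},
\]
which is \eqref{right}. For \eqref{left}, apply \eqref{right} to $x_k'=y_{-k}$ and $y_k'=zx_{-k}$. These satisfy the equations with $j\geq0$ for the coefficients $\alpha_j'=-\bar\alpha_{-j-1}$.

\smallskip
4. \emph{Formula \eqref{square}.} Given $c=(c_0,c_1)\in\bbC^2$, let
\[
w=\frac{\calC+z}{\calC-z}\,B^*c,\qquad x=w+B^*\Gamma c,\qquad y=\calM x.
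\]
The relation $\calC(w-B^*c)=z(w+B^*c)$ becomes $\calL(y-2c_0\delta_0)=z(x+2c_1\delta_0)$. Apply \eqref{right} to the pair $(x+2c_1\delta_0,\,y-2c_0\delta_0)$ and \eqref{left} to the pair $(x,y)$. This gives
\begin{equation}\label{bc}
y_0-2c_0=zf_+\,(x_0+2c_1),\qquad x_0=f_-y_0.
\end{equation}
Let $\widetilde G=G+(BB^*-\bdone)\Gamma$. The matrix $BB^*-\bdone$ is selfadjoint with zero diagonal, so it anticommutes with $\Gamma$, and $\Real\widetilde G=\Real G$. Since $\widetilde Gc=Bx-\Gamma c=\binom{y_0-c_0}{x_0+c_1}$, the equations \eqref{bc} say that
\[
\widetilde G-\bdone=Y(\widetilde G+\bdone),\qquad
Y=\begin{pmatrix}0&zf_+\\f_-&0\end{pmatrix}.
\]
Thus $\widetilde G=(\bdone-Y)^{-1}(\bdone+Y)=(\bdone+Y)^2/(1-zf_+f_-)$. Its diagonal entries are equal, so $\tr(\Gamma S)=0$ and $(2\pi\Gamma S)^2=\det(\Real G)\bdone$ a.e.\ on $\partial\bbD$. With $X=\bdone-Y$,
\[
X(\Real G)X^*=\bdone-YY^*=\diag\bigl(1-\abs{zf_+}^2,\,1-\abs{f_-}^2\bigr).
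\]
Since $\det X=1-zf_+f_-$, taking determinants and boundary values gives $\det(\Real G)=1-R$, by \eqref{RC}. This is \eqref{square}, and Theorem~\ref{T4.2} follows.

\end{document}
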